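\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\newtheorem{corab}[thmab]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\UConf}{UConf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\arXiv}[1]{\href{https://arxiv.org/abs/#1}{\nolinkurl{arXiv:#1}}}

\title[Polynomiality for tree braid groups]{A Short Proof of Polynomiality in the Homology of Tree Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

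\begin{document}

\begin{abstract}
Ramos proved that the $i$-th Betti number of the $n$-strand braid group of a tree is given by one polynomial for all $n\geq 0$, and he found the degree of this polynomial. We give a short proof of his theorem. A cover by two open sets shows that attaching $m$ edges at a leaf multiplies the Poincar\'e series of the configuration spaces by a factor which depends only on $m$. The computation needs no cell structure, discrete Morse theory or chain model. It also shows that the integral homology is free and is determined by the degree sequence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statements of the main theorems}

The homology of configuration spaces is often easiest to describe when all numbers of points are considered together. For a space $X$, let
\[
\UConf_n(X):=\{(p_1,\ldots,p_n)\in X^n \mid p_j\neq p_k \text{ for } j\neq k\}/\mathfrak{S}_n
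\]
be the space of $n$-element subsets of $X$. When $X$ is the interior of a connected compact manifold with non-empty boundary, McDuff \cite{McD} showed that $H_i(\UConf_n(X))$ is eventually independent of $n$. On a graph, points cannot pass one another along an edge, and the Betti numbers typically grow with $n$. Ramos \cite{R} determined this growth for trees. Our goal is to give a short and elementary proof of his theorem.

By a \textbf{graph} we mean a finite connected CW complex of dimension one, and by a \textbf{tree} a contractible graph. The degree of a vertex $v$ is written $\mu(v)$. We call $v$ a \textbf{leaf} if $\mu(v)=1$, and \textbf{essential} if $\mu(v)\geq 3$. The \textbf{braid groups} of $G$ are $B_nG:=\pi_1(\UConf_n(G))$. Let $\Delta^i_G$ be the largest number of components of the space $G-W$, where $W$ ranges over the sets of $i$ essential vertices. If there is no such set, put $\Delta^i_G=0$. The zero polynomial has degree $-1$.

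\begin{thmab}[{\cite[Theorem A]{R}}]\label{main}
For every tree $G$ and every $i\geq 0$, there is a polynomial $P_i\in\Q[x]$ of degree $\Delta^i_G-1$ with
\[
\dim_\Q H_i(B_nG;\Q)=P_i(n)\qquad\text{for all } n\geq 0.
\]
\end{thmab}

We will read Theorem \ref{main} off from a product formula. Throughout the paper, set
\[
u:=\frac{1}{1-t},\qquad h_m(u):=(m-1)u^m-mu^{m-1}+1 .
\]

\begin{thmab}\label{product}
For every tree $G$, the groups $H_i(B_nG;\Z)$ are free abelian of finite rank, and
\[
\sum_{i,n\geq 0}\rank H_i(B_nG;\Z)\,q^it^n
=u\prod_{v\text{ essential}}\bigl(1+q\,h_{\mu(v)-1}(u)\bigr).
\]
\end{thmab}

The product involves only the degrees of the vertices, so we also obtain \cite[Corollary B]{R}.

\begin{corab}
Up to isomorphism, $H_i(B_nG;\Z)$ is determined by $i$, $n$ and the degree sequence of the tree $G$.
\end{corab}

\begin{remark}
These statements are known, and our contribution is the proof. Freeness is due to Farley \cite{Fa}. Formulas for the ranks equivalent to Theorem \ref{product} were found by Maci\k{a}\.{z}ek and Sawicki \cite{MS}, by Ramos \cite{R}, and by An and Kim \cite{AK}.
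\end{remark}

\subsection{An outline of the proof}

The earlier proofs known to us begin by replacing $\UConf_n(G)$ with a combinatorial model. Ramos uses the cube complex of Abrams \cite{A}, the discrete gradient field of Farley and Sabalka \cite{FS}, and Farley's theorem \cite{Fa} that the Morse differential vanishes. He then counts the critical cells by means of monomial ideals. Maci\k{a}\.{z}ek and Sawicki \cite{MS} apply Mayer--Vietoris sequences to Abrams's complex, with some input from the same Morse theory.

The shortest previous route goes through the \'Swi\k{a}tkowski complex \cite{Sw}. It takes as input the theorem that this complex computes the homology \cite[Theorem 4.5]{ADK1}. One then shows that the homology is free over the polynomial ring of an edge, cuts the tree into stars with a K\"unneth formula \cite[Proposition 5.22]{ADK1}, and computes the stars separately. See An and Kim \cite{AK}, who also allow loops, and see An \cite[Section 2.4]{An} for a brief treatment of the cutting step.

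We work with the configuration spaces themselves, and need none of these steps. Every tree is built from an interval by repeatedly attaching some number $m$ of edges at a leaf $v$. A configuration on the new tree either misses $v$ or has a unique point nearest to $v$. This gives a cover by two open sets. The new edges become intervals once $v$ is removed, so they contribute only polynomial variables $x_1,\ldots,x_m$ to the homology. The Mayer--Vietoris map then reduces to
\[
M[x_1,\ldots,x_m]^{\oplus m}\to M[x_1,\ldots,x_m],\qquad
(f_1,\ldots,f_m)\mapsto\sum_{j=1}^m (x_j-x_0)f_j,
\]
where $M$ is the homology for the old tree and $x_0$ is an endomorphism of $M$. Nothing needs to be known about $x_0$, because the substitution $x_j\mapsto x_j+x_0$ removes it. What remains is a count of monomials, and its result is $h_m$.

The ingredients have precedents. Our exact sequence (Lemma \ref{sequence}) is the vertex explosion sequence of An, Drummond-Cole and Knudsen \cite{ADK1}, \cite[Section 2.4]{ADK2}, who derive it from the \'Swi\k{a}tkowski complex. Agarwal, Banks, Gadish and Miyata \cite{ABGM} obtain it from a cofibre sequence of spaces, and our proof of the lemma is a short variant of theirs. A substitution like ours is applied to the \'Swi\k{a}tkowski complex in \cite[(2.5)]{An}. Building a tree one star at a time is the strategy of \cite{MS}, and of Chettih and L\"utgehetmann \cite{CL} for ordered configurations. What we add is the observation that, at a vertex of the above kind, the exact sequence can be solved outright, so that it alone proves the theorem.

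\subsection{An overview of the paper}

Section \ref{prelim} records three elementary facts about configuration spaces and carries out the count of monomials. Section \ref{proofs} proves Theorems \ref{product} and \ref{main}. Section \ref{conclusion} discusses module structures and other graphs. Apart from textbook homology theory, the only result we quote is the asphericity of the configuration spaces. It is needed only to state the answer in terms of groups.

\section{Preliminaries}\label{prelim}

\subsection{The configuration spaces of graphs}

Homology has integer coefficients unless stated otherwise. We write
\[
\UConf(X):=\coprod_{n\geq 0}\UConf_n(X),\qquad
\HH_i(X):=H_i(\UConf(X)),
\]
and grade $\HH_i(X)$ by the number of points $n$, which we call the \textbf{weight}. For a graded group $M$, let $M(-k)$ denote $M$ with all weights raised by $k$.

\begin{lemma}\label{basic}
\leavevmode
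\begin{enumerate}
\item $\UConf(X\sqcup Y)\cong\UConf(X)\times\UConf(Y)$.
\item If $I$ is an interval of positive length, then each $\UConf_n(I)$ is contractible.
\item If $v$ is a leaf of a graph $G$, then the inclusion of $\UConf_n(G-v)$ in $\UConf_n(G)$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), send $c$ to $(c\cap X,c\cap Y)$. For (2), note that $\UConf_n(I)$ is the convex set of increasing $n$-tuples in $I$. For (3), identify the edge at $v$ with $[0,1]$, so that $v=0$. For $0\leq s\leq 1$, let $g_s:G\to G$ send $r\in[0,1]$ to $r+s(1-r)/2$ and fix the rest of $G$. These maps are injective and preserve $G-v$. Since $g_0$ is the identity and $g_1(G)\subseteq G-v$, the map $g_1$ induces a homotopy inverse.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.1]{Gh}, \cite[Corollary 3.11]{A}}]\label{asp}
For every graph $G$ and every $n$, the space $\UConf_n(G)$ is aspherical. Hence $H_i(B_nG)\cong H_i(\UConf_n(G))$.
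\end{theorem}

\subsection{A count of monomials}

Fix $m\geq 1$. Let $M$ be a non-negatively graded abelian group, and let $x_0$ be an endomorphism of $M$ which raises weight by one. Write $M[x]$ for the group of polynomials in $x_1,\ldots,x_m$ with coefficients in $M$. Each variable has weight one, and $x_0$ acts on the coefficients.

\begin{lemma}\label{count}
The map
\[
\delta:M[x](-1)^{\oplus m}\to M[x],\qquad
\delta(f_1,\ldots,f_m)=\sum_{j=1}^m(x_j-x_0)f_j,
\]
has cokernel isomorphic to $M$ and kernel isomorphic to $\bigoplus_{k}M(-k)^{\oplus c_k}$, where $\sum_k c_kt^k=h_m(u)$.
\end{lemma}

\begin{proof}
Substituting $x_j+x_0$ for $x_j$, for all $j\geq 1$, defines a graded automorphism $\theta$ of $M[x]$. Its inverse substitutes $x_j-x_0$. Since $\theta((x_j-x_0)f)=x_j\theta(f)$, we may assume that $x_0=0$.

The source of $\delta$ is a sum of copies of $M$ indexed by the pairs $(j,y)$, where $1\leq j\leq m$ and $y$ is a monomial. The copy indexed by $(j,y)$ maps identically onto $Mx_jy$. Thus the image consists of the polynomials with zero constant term, and the cokernel is $M$.

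A non-constant monomial which equals $x_jy$ for exactly $r\geq 1$ pairs contributes $r-1$ copies of $M$ to the kernel. So $c_k$ is the number of pairs with $\deg(x_jy)=k$, minus the number of non-constant monomials of degree $k$. Monomials are counted by $u^m$, and $tu=u-1$. Therefore
\[
\sum_k c_kt^k=mtu^m-(u^m-1)=h_m(u).\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proofs}

\subsection{The setup}\label{setup}

Let $G$ be a graph with a vertex $v$ of degree $m+1\geq 2$. Assume that the edges at $v$ are $e_0,e_1,\ldots,e_m$, and that $e_1,\ldots,e_m$ end in leaves. Deleting these $m$ edges and their leaves gives a graph $G'$ in which $v$ is a leaf.

Give every edge length one, and let $D$ be the open ball of radius one about $v$. For $0\leq r<1$, write $e_j(r)$ for the point of $e_j$ at distance $r$ from $v$. Points of $D$ can be rescaled by the rule $\lambda\cdot e_j(r):=e_j(\lambda r)$, as long as $0\leq\lambda r<1$.

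Put $U:=\UConf(G-v)$. For $c\in U$, let $\rho(c)\in(0,1]$ be the smaller of $1$ and the distance from $v$ to $c$, with $\rho(\emptyset)=1$. The function $\rho$ is continuous, so for $0\leq j\leq m$ we have a continuous map
\[
\sigma_j:U\to U,\qquad \sigma_j(c):=c\cup\{e_j(\rho(c)/2)\}.
\]
We also write $\sigma_j$ for the induced map on $H_i(U)=\HH_i(G-v)$. It raises weight by one.

\subsection{Attaching edges at a leaf}

\begin{lemma}\label{sequence}
Define $\delta_i:H_i(U)(-1)^{\oplus m}\to H_i(U)$ by
\[
\delta_i(f_1,\ldots,f_m)=\sum_{j=1}^m(\sigma_j-\sigma_0)f_j .
\]
Then there are exact sequences of graded groups
\[
0\to\coker\delta_i\to\HH_i(G)\to\ker\delta_{i-1}\to 0 .
\]
\end{lemma}

\begin{proof}
Let $V\subseteq\UConf(G)$ consist of the configurations which meet $D$ and have a unique point nearest to $v$. The sets $U$ and $V$ are open. They cover $\UConf(G)$, because a configuration containing $v$ lies in $V$. The map
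\[
U\times D\to V,\qquad (c,p)\mapsto c\cup\{\rho(c)\cdot p\},
\]
is a homeomorphism. Its inverse takes $c$ to be the configuration without its nearest point, and takes $p$ to be that point rescaled by $1/\rho(c)$. This homeomorphism carries $U\times(D-v)$ onto $U\cap V$.

Now $D$ is contractible, and $D-v$ deformation retracts onto the $m+1$ points $e_j(1/2)$. The Mayer--Vietoris map $H_i(U\cap V)\to H_i(U)\oplus H_i(V)$ is therefore
\begin{align*}
H_i(U)(-1)^{\oplus(m+1)}&\to H_i(U)\oplus H_i(U)(-1),\\
(f_0,\ldots,f_m)&\mapsto\Bigl(\sum_{j=0}^m\sigma_jf_j,\ -\sum_{j=0}^m f_j\Bigr).
\end{align*}
The second component is surjective. On its kernel, where $f_0=-f_1-\cdots-f_m$, the first component is $\delta_i$. So this map has the same kernel and cokernel as $\delta_i$, and the lemma follows from the Mayer--Vietoris sequence.
\end{proof}

\begin{proposition}\label{attach}
With $\sum_kc_kt^k=h_m(u)$, there are exact sequences of graded groups
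\[
0\to\HH_i(G')\to\HH_i(G)\to\bigoplus_k\HH_{i-1}(G')(-k)^{\oplus c_k}\to 0 .
\]
\end{proposition}

\begin{proof}
The space $G-v$ is the disjoint union of $G'-v$ and $m$ half-open intervals $I_j\subseteq e_j$, for $1\leq j\leq m$. By Lemma \ref{basic}(1) and (2), the map
\[
\pi:U\to\UConf(G'-v)\times\Z_{\geq 0}^m,\qquad
c\mapsto\bigl(c\cap G',\,|c\cap I_1|,\ldots,|c\cap I_m|\bigr),
\]
is a homotopy equivalence. Recording the $m$ integers as exponents, we get $H_i(U)\cong M[x]$ with $M:=\HH_i(G'-v)$. By Lemma \ref{basic}(3), $M\cong\HH_i(G')$.

For $j\geq 1$, the map $\sigma_j$ fixes $c\cap G'$ and adds one point to $I_j$. It therefore acts on $M[x]$ as multiplication by $x_j$.

The map $\sigma_0$ fixes the $m$ integers and adds the point $e_0(\rho(c)/2)$ to $c\cap G'$. Slide this point linearly to $e_0(\rho(c\cap G')/2)$. It meets no other point on the way, since $\rho(c)\leq\rho(c\cap G')$. This gives a homotopy
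\[
\pi\circ\sigma_0\simeq(\sigma'\times\mathrm{id})\circ\pi,
\]
where $\sigma'$ is the restriction of $\sigma_0$ to $\UConf(G'-v)$. Hence $\sigma_0$ acts on the coefficients of $M[x]$, through the endomorphism $x_0:=\sigma'_*$ of $M$.

Thus $\delta_i$ is the map $\delta$ of Lemma \ref{count}. Insert its kernel and cokernel into Lemma \ref{sequence}.
\end{proof}

\subsection{The case of trees}

\begin{proof}[Proof of Theorem \ref{product}]
By Theorem \ref{asp}, we may work with $\HH_i(G)$. Smoothing the vertices of degree two does not change the space $G$, so assume there are none. We induct on the number of essential vertices. If there are none, then $G$ is an interval. By Lemma \ref{basic}(2), its homology is free and its series is $\sum_n t^n=u$.

Otherwise, fix a leaf $v_0$, and let $v$ be an essential vertex farthest from $v_0$. Every edge at $v$ except the one pointing toward $v_0$ ends in a leaf. We are therefore in the setting of Section \ref{setup}, with $m=\mu(v)-1$. The tree $G'$ has the same essential vertices as $G$, with the same degrees, except that $v$ has become a leaf.

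By induction, the outer terms in Proposition \ref{attach} are free of finite rank in each weight. The same is then true of $\HH_i(G)$. Ranks add in short exact sequences, so the series of $G$ is $1+q\,h_m(u)$ times the series of $G'$.
\end{proof}

\subsection{Computing the polynomial}

\begin{proof}[Proof of Theorem \ref{main}]
Take the coefficient of $q^i$ in Theorem \ref{product}:
\begin{equation}\label{coefficient}
\sum_{n\geq 0}\dim_\Q H_i(B_nG;\Q)\,t^n=\sum_{W}u\prod_{w\in W}h_{\mu(w)-1}(u).
\end{equation}
Here $W$ ranges over the sets of $i$ essential vertices. If there are no such sets, then $P_i=0$ and we are done.

For $m\geq 2$, the polynomial $h_m$ has degree $m$ and leading coefficient $m-1>0$. So the term indexed by $W$ is a polynomial in $u$ with zero constant term, positive leading coefficient, and degree
\[
1+\sum_{w\in W}(\mu(w)-1).
\]
This degree is the number of components of $G-W$. Indeed, when the vertices of $W$ are removed one at a time, removing $w$ splits one component into $\mu(w)$ pieces.

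The right side of (\ref{coefficient}) thus has the form $\sum_{k=1}^{\Delta^i_G}a_ku^k$, with $a_{\Delta^i_G}>0$. For $k\geq 1$ and every $n\geq 0$, the coefficient of $t^n$ in $u^k$ is $\binom{n+k-1}{k-1}$, which is a polynomial in $n$ of degree $k-1$. Hence
\[
P_i(x):=\sum_{k=1}^{\Delta^i_G}a_k\binom{x+k-1}{k-1}
\]
has degree $\Delta^i_G-1$ and gives the Betti number for every $n\geq 0$.
\end{proof}

For example, suppose that $G$ has $N$ essential vertices, all of degree three. Since $h_2(u)=(u-1)^2=t^2u^2$, the series (\ref{coefficient}) is $\binom{N}{i}t^{2i}u^{2i+1}$. This gives Farley's formula $P_i(n)=\binom{N}{i}\binom{n}{2i}$ \cite{Fa}.

\section{Concluding remarks}\label{conclusion}

On the way to Theorem \ref{main}, Ramos makes $\HH_i(G)$ into a module by acting on critical cells, and decomposes it into monomial ideals \cite[Theorems C and D]{R}. Our proof has no critical cells and says nothing about that particular action. The existence of a module structure of this form does follow from Theorem \ref{product}, as we now show.

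Let $S_G$ be the integral polynomial ring with one variable for each component of the complement of the essential vertices in $G$. For a set $W$ of essential vertices, let $S_W$ be the quotient which identifies the variables lying in the same component of $G-W$. If $|W|=i$, then $S_W$ is a polynomial ring in at most $\Delta^i_G$ variables.

\begin{corollary}
For a tree $G$, the graded group $\bigoplus_nH_i(B_nG)$ can be given the structure of a finitely generated graded $S_G$-module which is a direct sum of shifts of squarefree monomial ideals in the rings $S_W$ with $|W|=i$.
\end{corollary}

\begin{proof}
Since $tu^k=u^k-u^{k-1}$, we have
\[
h_m(u)=t\sum_{l=1}^{m-1}(u^m-u^{m-l}).
\]
Here $u^m-u^{m-l}$ is the Hilbert series of the ideal $(y_1,\ldots,y_l)$ of $\Z[y_1,\ldots,y_m]$. By the count of components above, we may name the variables of $S_W$ as $z$ and $y_{w,j}$, where $w\in W$ and $1\leq j\leq\mu(w)-1$. For each choice of integers $1\leq l_w\leq\mu(w)-2$, form the squarefree monomial ideal
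\[
J_{W,l}:=\prod_{w\in W}(y_{w,1},\ldots,y_{w,l_w})\subseteq S_W .
\]
The module $\bigoplus_{|W|=i}\bigoplus_l J_{W,l}(-i)$ is free abelian in each weight, and its Hilbert series is (\ref{coefficient}). It is therefore isomorphic to $\bigoplus_nH_i(B_nG)$ as a graded group.
\end{proof}

Finally, Proposition \ref{attach} does not assume that $G$ is a tree, and its proof works with any coefficients. Over any field, attaching $m$ edges at a leaf of any graph therefore multiplies the Poincar\'e series by $1+q\,h_m(u)$. The argument does not treat a vertex lying on a cycle, since two of the maps $\sigma_j$ then act on the same component of $G-v$. For general graphs, An, Drummond-Cole and Knudsen \cite[Theorem 1.2]{ADK2} prove that the Betti numbers are eventually polynomial, and they determine the degree.

\end{document}
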